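\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cube}{\mathbb{I}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hnu}{\hat\nu}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sep}{\operatorname{sep}}
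\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip{\it #1}\par\nopagebreak\smallskip}

\begin{document}

\title[Equilibrium States for Random Maps with Critical Points]{Equilibrium States for Random Smooth Maps with Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and finiteness of ergodic equilibrium states for random $C^\infty$ maps in any dimension, with arbitrary critical sets and arbitrary ergodic driving. The potentials are $\phi-t\log|\det Df|$, with $\phi$ H\"older. The only hypothesis is that measures of nearly maximal free energy have more entropy than hypersurfaces, and this threshold is sharp. For exact systems the equilibrium state is unique and has the relative K property. The results apply to random Viana maps, which answers a question of Arbieto, Matheus and Oliveira. For a single Viana map they give a unique equilibrium state for $-t\log|\det Df|$ for every $0\le t<1$.
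\end{abstract}

\maketitle

\section{Introduction}

Among the invariant measures of a chaotic system, the thermodynamic formalism of Sinai, Ruelle and Bowen singles out those that maximize entropy plus the integral of a potential. For an expanding map $f$ a central role is played by the geometric potentials $-t\log|\det Df|$. Their equilibrium states lead from the measure of maximal entropy, at $t=0$, to the absolutely continuous invariant measure, at $t=1$.

Critical points create two difficulties. Inverse branches no longer have a definite size, and the geometric potential becomes unbounded. For $t>0$ its integral is not upper semicontinuous, so even existence is in doubt. In real or complex dimension one these difficulties have been overcome for large classes of maps \cite{IT,DT,PR}.

Less is known in dimension $d\ge2$. Buzzi \cite{Bu2,Bu3} proved that a $C^\infty$ map has finitely many ergodic measures of maximal entropy if its entropy exceeds that of hypersurfaces. Delplanque and Li \cite{DL} recently obtained exponential mixing, also for small bounded potentials, when the entropy exceeds $d-1$ times the growth rate of the derivative. For the maps of Viana \cite{V}, existence and uniqueness are known for H\"older potentials of small oscillation \cite{AMS,PV,Li}. For geometric potentials, the coding of Araujo, Lima and Poletti \cite{ALP} shows that an equilibrium state has at most countably many adapted hyperbolic ergodic components. It gives neither existence nor finiteness.

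The random theory began with uniformly expanding maps \cite{K}. Arbieto, Matheus and Oliveira \cite{AMO} constructed equilibrium states for a class of random non-uniformly expanding local diffeomorphisms, and uniqueness for such systems was obtained in \cite{SSV,BR}. Critical points are allowed by Simmons \cite{Si}, for certain H\"older potentials of random rational maps, and by Bilbao, Oliveira and Santana \cite{BOS}, for potentials assumed to favour orbits with contracting inverse branches. The authors of \cite{AMO} asked whether existence and uniqueness extend to random or deterministic maps with singularities, such as Viana maps. We prove the following.

\begin{mainthm}
Consider a random $C^\infty$ map of a closed manifold, driven by any ergodic system, and a potential $\phi-t\log|\det Df|$ with $\phi$ H\"older. Suppose that the expanding measures of nearly maximal free energy have entropy definitely larger than that of hypersurfaces. Then there is at least one ergodic equilibrium state and there are only finitely many. If the random map is exact, there is only one.
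\end{mainthm}

Precise statements are in Section 3. We assume no non-flatness, slow recurrence, domination or skew-product structure, and no mixing of the driving system. For $d\ge2$ and $t\neq0$ we know of no earlier general theorem of this kind for maps with critical points, even deterministic ones.

The proof uses no symbolic coding or transfer operator. It has three parts. First, orbit segments with few hyperbolic times carry no more entropy than hypersurfaces. This rests on the theory of Yomdin and Gromov \cite{Y,Gr}, organized in a tree as in work of Burguet \cite{Bur2} and in \cite{DL}. Second, a maximizing sequence cannot spend a definite fraction of its time in long segments of that kind. The splitting of a limit measure into two parts comes from Buzzi, Crovisier and Sarig \cite{BCS}. To handle an unbounded potential over an arbitrary base, we compare the partition functions of inverse branches at two temperatures. Third, if two equilibrium states communicate, then exchanging their orbits at random times creates entropy. This idea is due to Petersen, Quas and Shin \cite{PQS} for factor maps between subshifts; see also \cite{AAY}.

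We do not obtain Gibbs estimates or rates of mixing, and we do not treat finite smoothness. It would be interesting to know whether the equilibrium states found here have quenched exponential decay of correlations.

\section{Definitions}

\head{Random Maps and Invariant Measures}

Let $M$ be a closed Riemannian manifold of dimension $d$, isometrically embedded in a Euclidean space. Let $T$ be an invertible ergodic transformation of a Lebesgue space $(\Om,\BP)$. A \emph{random map} is a measurable map $\om\mapsto f_\om\in C^\infty(M,M)$ such that $\sup_\om\|f_\om\|_{C^r}<\infty$ for every $r$. A single map is the case in which $\Om$ is a point. We fix a common Lipschitz constant $L\ge2$ and write
\begin{gather*}
f^n_\om=f_{T^{n-1}\om}\circ\dots\circ f_\om,\qquad F(\om,x)=(T\om,f_\om x),\\
J(\om,x)=\log|\det Df_\om(x)|.
\end{gather*}
Birkhoff sums are denoted by $S_n$.

Let $\SM$ be the set of $F$-invariant probabilities with marginal $\BP$. Their sample measures are written $\mu_\om$. Convergence of measures is \emph{narrow} convergence, tested on bounded functions that are measurable in $\om$ and continuous in the other variable. With compact metric fibres this topology is compact and metrizable, and the measure of a set with closed fibres is upper semicontinuous \cite{C}.

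An \emph{orbit over $\om$} is a sequence $\hx=(x_n)_{n\in\Z}$ with $x_{n+1}=f_{T^n\om}x_n$. The shift $\hat F$ on pairs $(\om,\hx)$ is the natural extension of $F$, and $\hmu$ is the lift of $\mu$. The symbol $\otimes$ denotes the relatively independent joining over $\Om$.

Balls are closed, and those on which we invert maps are smaller than the convexity radius. An \emph{inverse branch} of $f^n_\om$ on a ball $D$ is a Lipschitz map $g:D\to M$ with $f^n_\om\circ g=\mathrm{id}$. Differentiating gives $\|(Df^n_\om)^{-1}\|\le\Lip g$ on $g(D)$. Hence distinct branches on $D$ have disjoint images. Comparing volumes, there are at most $C(D)L^{dn}$ branches. By the Lusin--Novikov theorem they can be enumerated measurably in $\om$.

\head{Entropy}

We write $h(\mu)$ for the entropy of $(F,\mu)$ relative to $\Om$, and $h_{top}=\sup_\SM h$. We use the standard properties of relative entropy, including the ergodic decomposition and the Shannon--McMillan--Breiman theorem \cite{KL}. We also use Ruelle's inequality \cite{BB}: $h(\mu)$ is at most the sum of the positive Lyapunov exponents.

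The Bowen ball $B_\om(x,n,\eps)$ consists of the points $y$ with $d(f^l_\om x,f^l_\om y)\le\eps$ for $0\le l\le n$. Put $\cube=[0,1]^d$. A \emph{cell of length $n$} over $\om$ is the image of a map $\sigma:\cube\to M$ such that $f^l_\om\circ\sigma$ is $1$-Lipschitz for $0\le l\le n$.

\begin{lemma}\label{l.cells}
Let $\mu\in\SM$ be ergodic. Suppose that, for almost every $\om$, the sets $A_n(\om)\subset M$ are covered by $e^{an+o(n)}$ cells of length $n$. If $x_0\in A_n(\om)$ for infinitely many $n$ on a set of positive $\hmu$-measure, then $h(\mu)\le a$.
\end{lemma}

\begin{proof}
The random Brin--Katok formula \cite{Z} states that, almost everywhere,
$$h(\mu)=\lim_{\eps\to0}\liminf_{n\to\infty}-\tfrac1n\log\mu_\om(B_\om(x,n,\eps)).$$
Suppose $a<a'<h(\mu)$. For small $\eps$, a positive measure part of the given set satisfies $\mu_\om(B_\om(x_0,n,\eps))\le e^{-a'n}$ for all large $n$. A cell splits into boundedly many sets of Bowen diameter at most $\eps$. So the points of $A_n(\om)$ satisfying this inequality have $\mu_\om$-measure at most $e^{(a-a')n+o(n)}$. This contradicts the Borel--Cantelli lemma.
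\end{proof}

For a map $\sigma$ defined on a cube, put $\|\sigma\|_r=\max_{1\le j\le r}\sup\|D^j\sigma\|$. A \emph{$C^r$ wall} is the image of a map $\sigma:[0,1]^{d-1}\to M$ with $\|\sigma\|_r\le1$. Let $\sep_r(\om,n,\eps)$ be the largest cardinality of a subset of a $C^r$ wall whose points are at Bowen distance greater than $\eps$ from each other. It is lower semicontinuous in the maps $f_{T^l\om}$, hence measurable.

\begin{defi}
The \emph{codimension one entropy} of $f$ is
$$H=\inf_{r}\ \lim_{\eps\to0}\ \operatorname*{ess\,sup}_{\om}\ \limsup_{n\to\infty}\frac1n\log\sep_r(\om,n,\eps).$$
\end{defi}

This is the random form of a quantity introduced by Buzzi \cite{Bu3}. Cutting a wall into small cubes shows that
\begin{equation}\label{e.Hbound}
\Lip f^n_\om\le C_0e^{an}\ \text{ for all }\om,n\quad\Longrightarrow\quad H\le(d-1)a\qquad(a\ge0).
\end{equation}

\head{Equilibrium States}

A measure $\mu\in\SM$ is \emph{expanding} if almost everywhere
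$$\lim_{n\to\infty}\tfrac1n\log\|Df^n_\om(x)^{-1}\|<0.$$
By the theorem of Oseledets, this limit exists in $(-\infty,+\infty]$ for every $\mu\in\SM$. If $\mu$ is expanding, then $J$ is integrable and $h(\mu)\le\int J\,d\mu\le d\log L$.

A \emph{potential} is a function $\psi=\phi-tJ$, where $t\in\R$, $\phi$ is measurable, and $\sup_\om\|\phi(\om,\cdot)\|_{C^\alpha}<\infty$ for some $\alpha\in(0,1]$. We put $\osc\phi=\sup\phi-\inf\phi$.

\begin{defi}
The \emph{free energy} of an expanding measure $\mu$ is $\Psi(\mu)=h(\mu)+\int\psi\,d\mu$. The \emph{pressure} $\pi(\psi)$ is the supremum of $\Psi$ over expanding measures. An \emph{equilibrium state} is an expanding measure that attains it.
\end{defi}

Remark \ref{r.all} compares this with the supremum over all of $\SM$.

\head{Hyperbolic Times}

We use a geometric version of the hyperbolic times of \cite{ABV}.

\begin{defi}
An integer $n\ge1$ is a $(\delta,K,\la)$-\emph{hyperbolic time} for $(\om,x)$ if $f^n_\om$ has an inverse branch $g$ on $B(f^n_\om x,\delta)$ with $g(f^n_\om x)=x$ such that, for $0\le l<n$, both $f^l_\om\circ g$ and $J\circ F^l(\om,g(\cdot))$ are $K\la^{n-l}$-Lipschitz.
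\end{defi}

By the Arzel\`a--Ascoli theorem this condition is closed in $x$ and in the maps, hence measurable in $(\om,x)$.

\section{Statement of the results}

We consider the following two hypotheses.

\begin{enumerate}
\item[(G)] \emph{Entropy gap.} Expanding measures exist, and there is $\eta_0>0$ such that every ergodic expanding measure with $\Psi(\mu)>\pi(\psi)-\eta_0$ has $h(\mu)>H+\eta_0$.
\item[(E)] \emph{Exactness.} For almost every $\om$, every non-empty open set $U\subset M$ and every orbit $\hy$ over $\om$, there is $n\ge0$ with $y_n\in f^n_\om(U)$.
\end{enumerate}

Condition (G) is open in $(\phi,t)$, because $\int J\,d\mu$ is bounded on expanding measures. Condition (E) holds if every open set eventually covers $M$, or only the random attractor $\bigcap_nf^n_{T^{-n}\om}(M)$ of the fibre that it has reached.

\begin{thmA}
Let $f$ be a random map and let $\psi=\phi-tJ$ satisfy (G).
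\begin{enumerate}
\item There is at least one ergodic equilibrium state, and there are only finitely many.
\item If ergodic expanding measures $\mu_k$ converge to $\mu$ and $\Psi(\mu_k)\to\pi(\psi)$, then $\mu$ is an equilibrium state, $h(\mu_k)\to h(\mu)$ and $\int J\,d\mu_k\to\int J\,d\mu$.
\item On any interval of values of $t$ where (G) holds and the equilibrium state $\mu_t$ is unique, $\mu_t$ is continuous in $t$ and the pressure is $C^1$, with derivative $-\int J\,d\mu_t$.
\end{enumerate}
\end{thmA}

\begin{thmB}
If (G) and (E) hold, the equilibrium state is unique. It has the relative K property: the Pinsker factor of its natural extension relative to $\Om$ is $\Om$ itself.
\end{thmB}

We turn to Viana maps. Let $q(x)=a-x^2$, with $1<a<2$, be topologically exact on its core $[q^2(0),q(0)]$ and have an absolutely continuous invariant probability with exponent $\chi>0$. For instance, $q$ may be non-renormalizable with a strictly preperiodic critical point. Take $I=[-c,c]$ with $c$ slightly larger than $a$, so that $q(I)\subset\operatorname{int}I$ and $|q'|<4$ on $I$. For an integer $k\ge4$ and small $\varrho\geq 0$, define on $S^1\times I$
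$$V_\varrho(s,x)=(ks,\ q(x)+\varrho\sin2\pi s).$$
To work on a closed manifold, we embed $I$ in a circle and precompose all maps with $\mathrm{id}\times\Pi$. Here $\Pi$ is a smooth, nowhere locally constant map from the circle to $I$ that is the identity near $q(I)$. This changes neither the two-sided orbits nor the invariant measures.

\begin{thmC}
In each of the following cases (G) holds, and there is a unique equilibrium state, which has the relative K property.
\begin{enumerate}
\item $f$ is any random map with values in $\SU$, $0\le t<1$, and $\osc\phi\le(1-t)\chi-\gamma$. Here $\gamma>0$ is arbitrary and $\SU$ is a $C^\infty$ neighbourhood of $V_0$ that depends on $\gamma$, but not on $(\Om,\BP,T)$, $\phi$ or $t$.
\item $f=V_\varrho$ is a single Viana map with parameters as in \cite{V,AV}, $\phi=0$, and $0\le t<1$. In particular $t\mapsto\pi(-tJ)$ is $C^1$ on $[0,1)$.
\end{enumerate}
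\end{thmC}

Smoothness enters the proofs through the next proposition, which is proved in the Appendix.

\begin{prop}\label{p.F}
Every random map has the following properties.
\begin{enumerate}
\item[(F1)] Given $\eta>0$, there are $\delta,\la,\theta\in(0,1)$, $K,C\ge1$ and a bounded measurable function $b\ge0$ on $\Om$, with $H\le\int b\,d\BP\le H+\eta$, such that the following holds for all $\om$ and $n$. The points $x$ that satisfy $S_nJ(\om,x)\ge-n$ and have fewer than $\theta n$ $(\delta,K,\la)$-hyperbolic times in $[1,n]$ are covered by $Ce^{S_nb(\om)}$ cells of length $n$.
\item[(F2)] If $\mu\in\SM$ is ergodic and $h(\mu)>H$, then $\mu$ is expanding. Moreover, for every $l$ and almost every $\om$, the critical values of $f^l_\om$ have zero $\mu_{T^l\om}$-measure.
\item[(F3)] The function $h$ is upper semicontinuous on $\SM$.
\end{enumerate}
\end{prop}

\section{Examples}\label{s.ex}

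\head{Potentials with an Entropy Gap}

Condition (G) holds in each of the following situations.
\begin{enumerate}
\item[(a)] $\osc\phi<h_{top}-H$ and $|t|$ is small.
\item[(b)] Some expanding measure $\mu_0$ satisfies Pesin's formula $h(\mu_0)=\int J\,d\mu_0$, and $0\le t<1$, $\osc\phi<(1-t)(h(\mu_0)-H)$.
\end{enumerate}
Indeed, for $0\le t<1$ Ruelle's inequality gives
\begin{equation}\label{e.ruelle}
\Psi(\mu)\le(1-t)h(\mu)+\sup\phi .
\end{equation}
In case (b) we compare this with $\Psi(\mu_0)\ge(1-t)h(\mu_0)+\inf\phi$. In case (a) with $t=0$ we compare it with the free energy of ergodic measures of entropy close to $h_{top}$, which are expanding by (F2). Openness of (G) then gives small $t$. In particular, a random map with $h_{top}>H$ has a finite, non-zero number of ergodic measures of maximal entropy.

\begin{rem}\label{r.all}
Define the free energy of any $\mu\in\SM$ by replacing $\int J\,d\mu$ with the integral of the sum of the positive exponents. Then \eqref{e.ruelle} still holds, and non-expanding ergodic measures have entropy at most $H$ by (F2). So in (b), in (a) with $t=0$, and in Theorem C, our equilibrium states are exactly the maximizers among all invariant measures.
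\end{rem}

\head{The Threshold is Sharp}

Let $d\ge2$. Take the product of a linear expanding map of $\mathbb T^{d-1}$ of degree $k$ with a circle diffeomorphism having infinitely many hyperbolic repelling fixed points. Their multipliers tend to $1$. Here $H=h_{top}=\log k$, and the expanding measures live on the tori over these fixed points. For $\psi=0$ there are infinitely many ergodic equilibrium states. For $\psi=-tJ$ with $t>0$ there is none. In both cases the entropy of every maximizing sequence tends to $H$.

\head{Viana Maps}

We deduce Theorem C from Theorems A and B. We also use Remarks \ref{r.scale} and \ref{r.uniform} below, which record what the proofs require.

\begin{proof}[Proof of Theorem C]
We start with (2). The derivative of $V_\varrho^n$ is $O(k^n)$, so $H\le\log k$ by \eqref{e.Hbound}. By \cite{V,A} there is an absolutely continuous invariant probability with exponents $\log k$ and $\chi'>0$. It satisfies Pesin's formula \cite{Liu}, so (b) gives (G). By \cite[Theorem C]{AV}, every non-empty open set has an iterate equal to the attractor, which gives (E).

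For (1), let $\eps$ be much smaller than $\gamma$. If $\SU$ is small, then $\Lip f^n_\om\le C_0(ke^\eps)^n$. So $H\le\bar H:=\log k+\eps$.

Katok's approximation theorem, in the form given in \cite{Ge}, provides a large $n$, an interval $\Delta$, and at least $e^{n(\chi-\eps)}$ inverse branches of $q^n$ that send a neighbourhood of $\Delta$ into $\operatorname{int}\Delta$. Their derivatives have modulus between $e^{-n(\chi+\eps)}$ and $e^{-n(\chi-\eps)}$. Combine them with the inverse branches of $s\mapsto k^ns$ that send the arc $[0,\frac12]$ into its interior, of which there are at least $k^n/3$. If $\SU$ is small, these contracting branches persist for every $f^n_\om$. Choose one uniformly and independently on each block of length $n$, and average over the $n$ phases. The result is an expanding measure with
$$h\ge\log k+\chi-2\eps,\qquad \textstyle\int J\le\log k+\chi+2\eps .$$
Hence $\pi(\psi)\ge(1-t)\log k+\sup\phi+\gamma-4\eps$. By \eqref{e.ruelle}, every ergodic expanding measure with $\Psi(\mu)>\pi(\psi)-\eps$ has $h(\mu)>\bar H+\eps$. This proves (G).

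By Remark \ref{r.uniform}, after shrinking $\SU$, property (F1) holds with $\int b\,d\BP\le\bar H+\eps/2$ and with one value of $\delta$ for all random maps with values in $\SU$. By Remark \ref{r.scale}, it remains to check (E) for finitely many fixed open sets $U$. We may shrink $\SU$ again to do so.

Let $I'=[q^2(0)+\zeta,q(0)-\zeta]$ with $\zeta$ small. Some iterate of $q$ maps $I$ onto the core, so the second coordinate of a two-sided orbit stays close to the core. If it is not in $I'$, it is close to $q(0)$ or to $q^2(0)$. Since $q^3(0)$ is interior to the core, every two-sided orbit visits $S^1\times I'$ at least once in any three consecutive times.

Each $(\mathrm{id}\times\Pi)(U)$ contains a rectangle. For all large $n$, the map $V^n_0$ stretches its first side more than twice around the circle. It also sends two points of the second side to the endpoints of the core. By the Poincar\'e--Miranda theorem, every map $C^0$-close to $V_0^n$ sends the rectangle over $S^1\times I'$. Applying this to three consecutive large values of $n$ gives (E) for $U$.
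\end{proof}

\section{Proof of Theorems A and B}

Assume (G). Apply (F1) with $\eta=\eta_0/2$, fix the resulting constants, and put $H'=\int b\,d\BP$. The letter $C$ denotes constants that depend only on $f$, $\psi$ and these data. Let $\kappa=\la^{1/2}$, and choose $n_1$ with $K\la^{n_1/4}\le\frac14$.

\head{Marks}

Let $\Lambda_n$ be the set of $(\om,\hx)$ such that $n$ is a $(\delta,K,\kappa)$-hyperbolic time for $(T^{-n}\om,x_{-n})$. These sets decrease with $n$. We call $\Lambda=\bigcap_n\Lambda_n$ the \emph{block} with constants $(\delta,K,\kappa)$. It has closed fibres. A time $n$ is a \emph{mark} of $(\om,\hx)$ if $\hat F^n(\om,\hx)\in\Lambda$.

\begin{lemma}\label{l.marks}
\begin{enumerate}
\item If $0$ is a mark and $n\ge n_1$ is a $(\delta,K,\la)$-hyperbolic time for $(\om,x_0)$, then $n$ is a mark.
\item If $\mu$ is ergodic and $h(\mu)>H'$, then $\hmu(\Lambda)\ge\theta$.
\end{enumerate}
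\end{lemma}

\begin{proof}
(1) The branch from time $n$ to time $0$ has Lipschitz constant at most $K\la^n\le\kappa^n$, so it sends $B(x_n,\delta)$ into $B(x_0,\delta)$. Composing it with the branches at time $0$ gives the required estimates.

(2) Otherwise $\hmu(\Lambda_l)<\theta$ for some $l$. Each $(\delta,K,\la)$-hyperbolic time $n\ge l$ is a visit to $\Lambda_l$. Also $\int J\,d\mu>0$ by (F2). So almost every point belongs to the set in (F1) for all large $n$, and Lemma \ref{l.cells} gives $h(\mu)\le H'$.
\end{proof}

Choose a Borel partition $M_1,\dots,M_{i_0}$ of $M$ with $M_i\subset B(z_i,\delta/4)$, and put $D_i=B(z_i,\delta/2)$. The \emph{mark sequence} $s=(s_n)$ of an orbit is defined by $s_n=i$ if $n$ is a mark and $x_n\in M_i$, and by $s_n=0$ if $n$ is not a mark.

\head{Local Pressure}

Take any $\om$ and any sequence $s\in\{0,\dots,i_0\}^\Z$, and call $n$ a mark if $s_n\ne0$. For marks $m<n$, let $\SB[m,n]$ be the set of inverse branches $g:D_{s_n}\to D_{s_m}$ of $f^{n-m}_{T^m\om}$ with $\Lip g\le\la^{(n-m)/4}$. Define
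$$w_\psi(g)=\exp\inf_{D_{s_n}}S_{n-m}\psi(T^m\om,g(\cdot)),\qquad Z_\psi[m,n]=\sum_{g\in\SB[m,n]}w_\psi(g).$$
Composition of branches is injective, so
\begin{equation}\label{e.super}
Z_\psi[l,n]\ge Z_\psi[l,m]\,Z_\psi[m,n].
\end{equation}
On the image of such a branch, $0\le S_{n-m}J\le C(n-m)$. Hence $|\log Z_\psi[m,n]|\le C(n-m)$ whenever $\SB[m,n]\ne\emptyset$.

Suppose that $s$ is the mark sequence of an orbit, and that $m,n$ are marks with $n-m\ge n_1$. Then the branch along the orbit restricts to an element $g$ of $\SB[m,n]$. By the Lipschitz estimates at a hyperbolic time and the H\"older continuity of $\phi$,
\begin{equation}\label{e.dist}
\log w_\psi(g)\ge S_{n-m}\psi(T^m\om,x_m)-C .
\end{equation}

A \emph{marking} is a shift-invariant probability on $\Om\times\{0,\dots,i_0\}^\Z$, with marginal $\BP$, such that almost surely $\SB[m,n]\neq\emptyset$ for all marks with $n-m\ge n_1$. The law of $(\om,s)$ under $\hmu$ is a marking. Limits and ergodic components of markings are markings. For two markings put
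$$\langle\rho,\rho'\rangle=\int\sum_{i=1}^{i_0}\rho_\om(s_0=i)\,\rho'_\om(s_0=i)\,d\BP(\om).$$
This is continuous in $\rho'$ for fixed $\rho$.

\begin{lemma}\label{l.local}
Let $\psi$ be any potential and $\rho$ an ergodic marking with $\rho(s_0\ne0)>0$. Almost surely on $\{s_0\ne0\}$, the quantity $\frac1n\log Z_\psi[0,n]$ converges to a constant $Q_\psi(\rho)$ as $n\to\infty$ along the marks. Moreover:
\begin{enumerate}
\item $Q_\psi(\rho)\le\pi(\psi)$;
\item if $\rho'$ is an ergodic marking with $\langle\rho,\rho'\rangle>0$, then $Q_\psi(\rho)=Q_\psi(\rho')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_j$ be the $j$-th positive mark. By \eqref{e.super}, $\log Z_\psi[0,R_j]$ is superadditive over the first return map to $\{s_0\ne0\}$. For $j\ge n_1$ its modulus is at most $CR_j$, which is integrable. Apply Kingman's theorem to the $n_1$-th power of the return map, and use \eqref{e.super} for the other values of $j$. This shows that $\frac1j\log Z_\psi[0,R_j]$ converges almost surely and in $L^1$. The limit is invariant, hence constant.

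(1) Fix $j\ge n_1$ and keep every $j$-th mark, with a uniformly random phase. For each pair $m<n$ of consecutive kept marks, choose $g\in\SB[m,n]$ independently, with probability $w_\psi(g)/Z_\psi[m,n]$. The chosen branches are contractions that can be composed, so they determine a unique orbit $\hx$. The law $\mu$ of $(\om,x_0)$ is invariant and expanding.

Given $\om$, $s$ and the phase, the orbit determines the chosen branches, since distinct branches have disjoint images. Conditioning on $s$ and the phase can only decrease entropy. So $h(\mu)$ is at least the entropy of the choices per unit time. The entropy of one choice plus the mean of $\log w_\psi(g)$ equals $\log Z_\psi[m,n]$. Therefore
$$\pi(\psi)\ge\Psi(\mu)\ge\frac{\mathbb E(\log Z_\psi[0,R_j]\mid s_0\ne0)}{\mathbb E(R_j\mid s_0\neq0)} ,$$
and the right side tends to $Q_\psi(\rho)$ as $j\to\infty$.

(2) The event $\{s_0=s_0'\ne0\}$ has positive measure for $\rho\otimes\rho'$. At the times $n$ of return to it, the two sequences have the same $Z_\psi[0,n]$.
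\end{proof}

\head{No Loss of Mass}

\begin{prop}\label{p.tight}
Let $\mu_k$ be ergodic expanding measures with $\Psi(\mu_k)\to\pi(\psi)$. If their markings $\rho_k$ converge to $\rho$, then $\rho(s\equiv0)=0$.
\end{prop}

\begin{proof}
Put $\beta=\rho(s\equiv0)$ and $\pi=\pi(\psi)$. By (G) and Lemma \ref{l.marks}, we have $\rho_k(s_0\ne0)\ge\theta$ for large $k$. The same bound holds for $\rho$.

\smallskip
\emph{Step 1: a second temperature.} Choose $u\in(0,1)$ with $(1-u)(H+\eta_0)\le\eta_0$, and let $\psi'=\psi/u$. For an ergodic expanding measure,
$$u\Big(h(\mu)+\int\psi'\,d\mu\Big)=\Psi(\mu)-(1-u)h(\mu).$$
By (G), either $h(\mu)>H+\eta_0$ or $\Psi(\mu)\le\pi-\eta_0$. Both cases give
\begin{equation}\label{e.cool}
u\,\pi(\psi')\le\pi-(1-u)(H+\eta_0).
\end{equation}

Consider the ergodic components $\nu$ of $\rho$ that have marks. Almost every one satisfies $\langle\nu,\rho\rangle>0$. Indeed, the set of $(\om,s)$ for which the symbol $s_0$ has zero $\rho_\om$-probability is $\rho$-null, hence $\nu$-null. By continuity, $\langle\nu,\rho_k\rangle>0$ for all large $k$, and so $Q_{\psi'}(\nu)=Q_{\psi'}(\rho_k)$. It follows that $Q_{\psi'}(\rho_k)$ is eventually equal to a constant $Q'\le\pi(\psi')$, and that $Q_{\psi'}(\nu)=Q'$ for almost every such $\nu$.

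\smallskip
\emph{Step 2: cutting an orbit.} Fix $0<\eps<\theta/2$. Let $m\ge\max(n_1,1/\eps)$ be large, and put $R=2(m+n_1)/\theta$. A mark at time $0$ is \emph{good} if $S_lb(\om)\le(H'+\eps)l$ for all $l\ge m$, and
\begin{equation}\label{e.good}
\log Z_\psi[0,l]\le(\pi+\eps)l,\qquad\log Z_{\psi'}[0,l]\ge(Q'-\eps)l
\end{equation}
for all marks $l\in[m,R]$. Other marks are \emph{bad}. The definition extends to all times by shifting.

By Lemma \ref{l.local} and Step 1, if $m$ is large then a bad mark at $0$ has $\rho$-probability less than $\eps^2$. This event depends only on $\om$ and finitely many coordinates of $s$. So for all large $k$,
$$\rho_k(0\text{ is a bad mark})<\eps^2,\qquad\rho_k(\text{no mark in }[-R,R])>\beta-\eps .$$
Fix such a $k$, with $Q_{\psi'}(\rho_k)=Q'$. Consider a $\hmu_k$-typical orbit with a good mark at $t_0=0$. Such orbits have positive measure. Let $t_{j+1}$ be the first good mark not smaller than $t_j+m$.

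A segment $[t_j,t_{j+1}]$ of length $\ell$ is \emph{short} if $\ell\le R$. Otherwise it is \emph{sparse} if $(t_j,t_{j+1}]$ contains fewer than $\theta\ell-n_1$ marks, and \emph{dense} if not. The interval $(t_j,t_{j+1}]$ contains at most $m$ good marks, so a dense segment contains at least $\theta\ell/2$ bad marks. A time farther than $R$ from every mark lies in a sparse or dense segment.

Let $n$ be one of the $t_j$, and let $n_*$ be the total length of the sparse segments in $[0,n]$. If $n$ is large, the ergodic theorem and Lemma \ref{l.local} give the following.
\begin{enumerate}
\item[(i)] The dense segments in $[0,n]$ have total length at most $\eps n$, and $n_*\ge(\beta-2\eps)n$.
\item[(ii)] $\log Z_{\psi'}[0,n]\le(Q'+\eps)n$.
\item[(iii)] $S_n\psi(\om,x_0)\ge n(\int\psi\,d\mu_k-\eps)$.
\end{enumerate}
Let $A_n(\om)$ be the set of initial points $x_0$ of the orbits over $\om$ that have a good mark at $0$, have $n$ among the $t_j$, and satisfy (i)--(iii).

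\smallskip
\emph{Step 3: the sparse segments.} Fix $\om$ and the times and symbols at the ends of a sparse segment of length $\ell$. We claim that at most $Ce^{(H'+\eps)\ell}$ branches occur along it.

By Lemma \ref{l.marks}(1), the initial point of the segment has fewer than $\theta\ell$ hyperbolic times up to time $\ell$. It has $S_\ell J\ge0$, because the branch is a contraction. By (F1) it lies in one of $Ce^{(H'+\eps)\ell}$ cells. After a bounded subdivision, we may assume that the $\ell$-th image of each cell has diameter less than $\delta/4$. The $\ell$-th image of the cell containing our point then lies in the domain of the branch $g$. The points of that cell that are fixed by $g\circ f^\ell$ form a non-empty closed set. This set is also open in the cell, because $f^\ell$ is a local diffeomorphism on the image of $g$. The cell is connected, so it lies in the image of $g$ and determines $g$. This proves the claim.

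By H\"older's inequality, the sum of $w_\psi$ over these branches is at most
\begin{equation}\label{e.holder}
\big(Ce^{(H'+\eps)\ell}\big)^{1-u}\,Z_{\psi'}[t_j,t_{j+1}]^{u}.
\end{equation}

\smallskip
\emph{Step 4: counting.} The constants in $O(\cdot)$ below do not depend on $\eps$, $m$, $k$ or $n$. The \emph{pattern} of an orbit consists of the times $t_j\le n$, the symbols $s_{t_j}$ and the types of the segments. There are at most $n/m\le\eps n$ segments. If $m$ was chosen large, there are at most $e^{\eps n}$ patterns for large $n$.

Fix $\om$ and a pattern that occurs in the definition of $A_n(\om)$. By \eqref{e.super}, (i), (ii) and the second inequality in \eqref{e.good},
$$\sum_{\text{sparse}}\log Z_{\psi'}[t_j,t_{j+1}]\le Q'n_*+O(\eps n).$$
Let $\Sigma$ be the sum of $\prod_jw_\psi(g_j)$ over the sequences of branches $(g_j)$ that occur with this pattern. We use \eqref{e.good} on short segments, \eqref{e.holder} on sparse segments, and $\log Z_\psi\le C\ell$ on dense segments. With \eqref{e.cool} and $H'\le H+\eta_0/2$ this gives
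\begin{align*}
\log\Sigma&\le\pi(n-n_*)+\big((1-u)H'+uQ'\big)n_*+O(\eps n)\\
&\le n\big(\pi-\tfrac12(1-u)\eta_0\beta+O(\eps)\big).
\end{align*}
By \eqref{e.dist} and (iii), each term of $\Sigma$ is at least $\exp n(\int\psi\,d\mu_k-O(\eps))$. This bounds the number of terms.

The composition of each sequence $(g_j)$ is a branch at the mark $n$, so its image is covered by boundedly many cells of length $n$. Summing over patterns and applying Lemma \ref{l.cells} to $A_n(\om)$, we obtain
$$\Psi(\mu_k)\le\pi-\tfrac12(1-u)\eta_0\beta+O(\eps)$$
for all large $k$. Letting $k\to\infty$ and then $\eps\to0$ gives $\beta=0$.
\end{proof}

\head{Exchanging Orbits}

Let $W^u(\om,\hx)$ be the set of points $v_0$ having a backward orbit $(v_{-n})$ over $\om$ that contains no critical point and satisfies $d(v_{-n},x_{-n})\to0$.

Suppose that $\hx$ has infinitely many marks in the past. Then $v_0\in W^u(\om,\hx)$ if and only if, for some mark $-l$, the point $v_0$ has a preimage under $f^l_{T^{-l}\om}$ that is non-critical and lies in the interior of $D_{s_{-l}}$. In that case there are arbitrarily large such $l$.

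The next proposition does not use (G), and its block may have any constants.

\begin{prop}\label{p.switch}
Let $\mu,\nu$ be ergodic equilibrium states such that $\hmu$ and $\hnu$ give positive measure to a block. Suppose that
\begin{equation}\label{e.link}
y_0\in W^u(\om,\hx)\quad\text{and}\quad x_0\in W^u(\om,\hy)
\end{equation}
with positive probability for $\hmu\otimes\hnu$. Then $\mu=\nu$.
\end{prop}

\begin{proof}
Suppose that $\mu\ne\nu$.

\smallskip
\emph{Step 1: fixing the connections.} A countable decomposition of the event \eqref{e.link} gives a set $E$ of positive measure, integers $l,l',i,i'$, balls $U,V$ and constants $\zeta,K_1$ such that the following holds on $E$.
\begin{itemize}
\item $\hx$ has a mark with symbol $i$ at time $-l$, and $\hy$ has a mark with symbol $i'$ at time $-l'$.
\item $B(x_0,\zeta)\subset U$ and $B(y_0,\zeta)\subset V$.
\item There are $K_1$-Lipschitz inverse branches $a:U\to D_i$ and $a':V\to D_i$ of $f^l_{T^{-l}\om}$, with $a(x_0)=x_{-l}$.
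\item There are $K_1$-Lipschitz inverse branches $c:V\to D_{i'}$ and $c':U\to D_{i'}$ of $f^{l'}_{T^{-l'}\om}$, with $c(y_0)=y_{-l'}$.
\end{itemize}
By fixing their numbers in a measurable enumeration, we may assume that these four branches depend only on $\om$. From now on $C$ may also depend on these data.

Almost every ergodic component of $\hmu\otimes\hnu$ has marginals $\hmu,\hnu$, and hence relative entropy at most $h(\mu)+h(\nu)$. The average of these entropies equals that sum, so equality holds for almost every component. We fix a component with these properties that gives $E$ positive measure $4c_0$.

\smallskip
\emph{Step 2: the exchange.} Let $m$ be large and even. Let $A_j$ be the set of times in $[jm,jm+m/2)$ at which $(\om,\hx,\hy)$ visits $E$. If $\#A_j\ge c_0m$, choose a \emph{switching time} $\tau_j\in A_j$ uniformly, and independently for different $j$. Otherwise put $\tau_j=\emptyset$. By the ergodic theorem, the probability $p$ that $\tau_0\ne\emptyset$ tends to $1$ as $m\to\infty$.

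Add a \emph{state} in $\{0,1\}$ that changes at each switching time. Let $e_j$ be its value just before time $jm$, with $e_0$ uniform and independent of the rest. The whole process is stationary under the shift by $m$.

Let $\tau<\tau'$ be consecutive switching times, so that $\tau'-\tau\ge m/2$. For large $m$, the branch along $\hx$ from the mark $\tau'-l$ to time $\tau$ is a map $g:D_i\to U$. Likewise the branch along $\hy$ from $\tau'-l'$ to $\tau$ is a map $g':D_{i'}\to V$. With $a,a',c,c'$ taken at time $\tau'$, the four maps
$$ga:U\to U,\qquad g'c:V\to V,\qquad ga':V\to U,\qquad g'c':U\to V$$
have Lipschitz constants at most $\kappa^{(\tau'-\tau)/2}$.

The orbit $\hx$ is the unique orbit determined by using $ga$ on every interval, and $\hy$ is determined in the same way by $g'c$. Define $\hx'$ by using $ga'$ on the intervals in state $0$ and $g'c'$ on those in state $1$. Define $\hy'$ by the opposite rule. On the invariant event that there is no switching time, let $(\hx',\hy')$ be $(\hx,\hy)$ or $(\hy,\hx)$ according to the state.

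Suppose that $\hx'$ follows $\hx$ on $[\tau,\tau')$. For $n$ in this interval,
$$d(x_n',x_n)+|J(T^n\om,x'_n)-J(T^n\om,x_n)|\le C\kappa^{\tau'-n}.$$
For $n<\tau'-l$ this is the estimate at the mark $\tau'-l$. In the last $l$ steps both values of $J$ are bounded, because $a$ and $a'$ are $K_1$-Lipschitz. The other cases are the same. Consequently, over $[0,m)$ the Birkhoff sum of $\psi$ along $\hx'$ differs by at most $C$ from the sum along the pieces of $\hx$ and $\hy$ that it follows. The same holds for $\hy'$, and for any uniformly Lipschitz function in place of $\psi$, with constants independent of $m$.

Let $\mu'$ and $\nu'$ be the laws of $(T^n\om,x_n')$ and $(T^n\om,y'_n)$, averaged over $0\le n<m$. They are invariant and expanding, and
\begin{equation}\label{e.energy}
m\int\psi\,d(\mu'+\nu')\ge m\int\psi\,d(\mu+\nu)-C.
\end{equation}

\smallskip
\emph{Step 3: no information is lost.} Write $h_m$ for entropy under the shift by $m$, relative to $\om$, and $\mathsf H$ for Shannon entropy. Given $\om$, the switching times and the states, the orbits $\hx',\hy'$ determine every $g$ and $g'$, since distinct branches have disjoint images. The branches $a$ and $c$ depend only on $\om$. So we recover $\hx$ and $\hy$, and therefore
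\begin{align}
m\big(h(\mu)+h(\nu)\big)+p\log(c_0m)&\le h_m(\hx,\hy,\tau,e)=h_m(\hx',\hy',\tau,e)\notag\\
&\le m\big(h(\mu')+h(\nu')\big)+\mathsf H(\tau_0,e_0\mid\om,\hx',\hy').\label{e.entropy}
\end{align}

\smallskip
\emph{Step 4: the switch can be located.} Choose a bounded measurable function $\varphi$, uniformly Lipschitz in $x$, with $\int\varphi\,d\mu\ne\int\varphi\,d\nu$. If $e_0=0$ and $\tau_0\neq\emptyset$, its sum along $\hx'$ over $[0,m)$ equals
$$\tau_0\int\varphi\,d\mu+(m-\tau_0)\int\varphi\,d\nu+o(m),$$
where the error is $o(m)$ in probability, by the ergodic theorem. A symmetric formula holds if $e_0=1$.

Fix $\gamma>0$. It follows that, with probability $p'\to1$, a switch occurs and $(\om,\hx',e_0)$ determines $\tau_0$ to within $\gamma m$. Record $e_0$, and record whether the switch is absent, located or not located. This yields
$$\mathsf H(\tau_0,e_0\mid\om,\hx',\hy')\le\log6+p'\log(3\gamma m)+(p-p')\log m .$$
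The terms $p\log m$ cancel in \eqref{e.entropy}. Adding \eqref{e.energy} gives
$$m\big(\Psi(\mu')+\Psi(\nu')\big)\ge2m\,\pi(\psi)+p'\log\frac1{3\gamma}+\log c_0-\log6-C .$$
For $\gamma$ small and then $m$ large, the right side exceeds $2m\,\pi(\psi)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem A]
We prove (2) first. Pass to a subsequence along which the laws of $(\om,\hx,s)$ converge. Since $\Lambda$ has closed fibres, in the limit $s_n\ne0$ still implies $\hat F^n(\om,\hx)\in\Lambda$. By Proposition \ref{p.tight}, $\hmu$-almost every orbit visits $\Lambda$, and hence does so infinitely often. So $\mu$ is expanding.

Between consecutive marks at distance $\ell$, the sum of $J$ is at least $-d\log K$. Since $J$ is bounded above, the sum of $|J|$ is at most $C\ell$. Thus $|J|\le CR$ in gaps of length at most $R$. The integral of $|J|$ over the longer gaps is at most $C$ times the $\rho_k$-probability that time $0$ lies in one. By Proposition \ref{p.tight}, the upper limit in $k$ of this probability tends to $0$ as $R\to\infty$. Hence $J$ is uniformly integrable, and $\int J\,d\mu_k\to\int J\,d\mu$. Now (F3) gives $\Psi(\mu)\ge\pi(\psi)$. So equality holds and the entropies converge.

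Existence in (1) follows from (2), compactness and the ergodic decomposition. For finiteness, let $\rho$ be the marking of an ergodic equilibrium state $\mu$, and put
$$X_\mu=\{(\om,i):\rho_\om(s_0=i)>0\}\subset\Om\times\{1,\dots,i_0\}.$$
By Lemma \ref{l.marks}, $X_\mu$ has measure at least $\theta$ for the product of $\BP$ with counting measure. Suppose that $X_\mu\cap X_\nu$ has positive measure. Then, with positive probability for $\hmu\otimes\hnu$, both orbits have a mark at $0$ with the same symbol. This implies \eqref{e.link}, so $\mu=\nu$. Hence there are at most $i_0/\theta$ ergodic equilibrium states.

For (3), let $t_k\to t$. Since $\int J$ is bounded on expanding measures, $(\mu_{t_k})$ is a maximizing sequence for $\phi-tJ$. By (2) and uniqueness, $\mu_{t_k}\to\mu_t$ and $\int J\,d\mu_{t_k}\to\int J\,d\mu_t$. So the convex pressure function has the continuous subgradient $-\int J\,d\mu_t$, and is $C^1$.
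\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mu,\nu$ be ergodic equilibrium states, possibly equal, and let $(\om,\hx,\hy)$ be typical for $\hmu\otimes\hnu$. Take a mark $m\ge0$ of $\hx$. By (E), for some $n\ge m$ the point $y_n$ has a preimage at time $m$ in the interior of $D_{s_m}$. By (F2) this preimage is not critical, so $y_n\in W^u(\hat F^n(\om,\hx))$. The orbit $\hy$ has no critical point, so the same holds at all later times. By the ergodic theorem and symmetry, \eqref{e.link} has probability one. Proposition \ref{p.switch} gives $\mu=\nu$.

For the K property we follow an argument of Ledrappier \cite{Le}. The random map $f\times f$, with the potential $\psi(\om,x)+\psi(\om,x')$, has pressure $2\pi(\psi)$. So every self-joining of $\mu$ over $\Om$ with relative entropy $2h(\mu)$ is an equilibrium state for it.

Almost every orbit for $\hmu$ has a mark in the past and no critical point. It therefore belongs to a block with some constants. Hence any two ergodic self-joinings as above give positive measure to a common block of $f\times f$. The set $W^u$ for $f\times f$ is the product of the sets $W^u$ for $f$, so by the previous paragraph the two joinings satisfy \eqref{e.link} almost surely. By Proposition \ref{p.switch} they are equal.

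By ergodic decomposition, $\hmu$ has only one self-joining over $\Om$ with relative entropy $2h(\mu)$. The relatively independent joinings over $\Om$ and over the relative Pinsker factor both have this entropy. They therefore coincide, which forces that factor to be $\Om$.
\end{proof}

\begin{rem}\label{r.scale}
This proof uses (E) only for the interiors of the balls $D_i$. These may come from any instance of (F1) for which $\int b\,d\BP$ is smaller than the entropy of every ergodic equilibrium state.
\end{rem}

\section{Appendix}

We prove Proposition \ref{p.F}. Let $r\ge2$. A \emph{chart} is a map $\sigma:\cube\to M$ with $\|\sigma\|_r\le1$. Fix $c_r\in(0,\frac12]$ so small that $\|G\circ\Theta\|_r\le\|G\|_r$ whenever $\|\Theta\|_r\le c_r$. A \emph{reparametrization} is a map $\Theta:\cube\to\cube$ with $\|\Theta\|_r\le c_r$. Reparametrizations are $\frac12$-Lipschitz and are closed under composition. Cutting $\cube$ into boundedly many subcubes divides any bound on $\|\cdot\|_r$ by a given factor.

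We use two forms of the Yomdin--Gromov lemma \cite{Y,Gr,Bur1}.
\begin{enumerate}
\item[(Y1)] A semialgebraic subset of the unit ball of $\R^d$ of dimension less than $d$ is covered by the images of $C$ maps from $[0,1]^{d-1}$ into its closure, each with $\|\cdot\|_r\le1$. The number $C$ depends only on $r$, $d$ and the complexity of the set.
\item[(Y2)] If $G:\cube\to\R^n$ satisfies $\|D^rG\|\le A$ with $A\ge1$, then $\{|G|\le1\}$ is covered by the images of $C(r,d,n)A^{d/r}$ reparametrizations $\Theta$ with $\|G\circ\Theta\|_r\le1$.
\end{enumerate}

Fix $0<\eta<1$. Take $r$ so large that $d/r\le\eta/2$, that $d^2\log L/(r-1)\le\eta/2$, and that the $r$-th term in the definition of $H$ is less than $H+\eta$. In the three lemmas below, constants do not depend on $\om$, $N$, $\tau$ or the chart. The first lemma is Yomdin's estimate, in the form used in \cite{Bu1}.

\begin{lemma}\label{l.yomdin}
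There are $\eps>0$ and $C$ with the following property. For every chart $g$ and every Bowen ball $B=B_\om(x,N,\eps)$, the set $g^{-1}(B)$ is covered by $Ce^{\eta N}$ reparametrizations $\Theta$ such that $f^l_\om\circ g\circ\Theta$ is a chart for $0\le l\le N$.
\end{lemma}

\begin{proof}
Fix a large $n_0$, and then a small $\eps$. If $\|g\|_r\le\eps$, the chain rule gives, for $l\le n_0$,
$$\|f^l_\om\circ g\|_r\le L^l\eps+C(n_0,r)\eps^2\le2L^{n_0}\eps\le1 .$$
Apply (Y2) to $G=\eps^{-1}(f_\om^{n_0}\circ g-f_\om^{n_0}x)$. We get at most $C(2L^{n_0})^{d/r}\le e^{\eta n_0}$ reparametrizations that cover $g^{-1}(B)$ and satisfy $\|f^{n_0}_\om\circ g\circ\Theta\|_r\le\eps$. Cut the given chart into boundedly many pieces of norm at most $\eps$, and repeat this step every $n_0$ iterates.
\end{proof}

For a chart $g$ and $\tau>0$, put
$$Y_\tau(g)=\{v\in\cube:\ |\det Dg(v)|\le\tau\ \text{ or }\ \dist(v,\partial\cube)\le\tau\}.$$

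\begin{lemma}\label{l.thin}
For small $\tau$, the set $g(Y_\tau(g))$ lies within distance $C\tau^{1/d}$ of a union of $C\tau^{-d/(r-1)}$ $C^r$ walls.
\end{lemma}

\begin{proof}
Cut $\cube$ into cubes of side comparable to $\tau^{1/(r-1)}$. On each of them, $g$ takes values well inside one patch of a fixed finite atlas. In these coordinates, $g$ is $C\tau$-close in the $C^1$ norm to its Taylor polynomial $P$ of degree $r-1$. The part of $Y_\tau(g)$ in this cube lies in the semialgebraic subset $Y'$ where $|\det DP|\le C\tau$ or $\dist(v,\partial\cube)\le\tau$.

The volume of $P(Y')$ is at most $C\tau$. So every point of $P(Y')$ is within $C\tau^{1/d}$ of its frontier. The frontier is semialgebraic, of bounded complexity and of dimension less than $d$. By (Y1) it is covered by boundedly many walls.
\end{proof}

The function $a(\om,x)=L^{-2d}(\det Df_\om(x))^2$ is smooth in $x$ and takes values in $[0,1]$. The \emph{level} of a non-critical point is
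$$m(\om,x)=\lfloor-\log a(\om,x)\rfloor\le2d\log L-2J(\om,x).$$

\begin{lemma}\label{l.levels}
Suppose that $f^l_\om\circ g$ is a chart for $0\le l\le N$. Then there is a countable family of reparametrizations, carrying positive weights of total at most $Ce^{\eta N}$, with the following property. If $g(v)$ is not critical for $f^N_\om$, then $v$ lies in the image of a member $\Theta$ such that:
\begin{enumerate}
\item $J\circ F^l(\om,g\circ\Theta(\cdot))$ is $1$-Lipschitz for $0\le l<N$;
\item the weight of $\Theta$ is at least $\exp(-\eta S_Nm(\om,g(v)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $a_l=a\circ F^l(\om,g(\cdot))$ satisfy $\|a_l\|_r\le C$. Let $m_0$ be large. Cut $\cube$ into $C(m_0)$ subcubes, each of weight $1$. If they are small enough, then (1) holds for a given $l$ on every subcube that contains a point whose $l$-th iterate has level less than $m_0$.

Now treat $l=0,\dots,N-1$ in turn. Keep each current $\Theta$, with its weight, for the points whose $l$-th iterate has level less than $m_0$. For each $m\ge m_0$, apply (Y2) to $G=e^ma_l\circ\Theta$ and subdivide boundedly. This gives $Ce^{dm/r}$ maps $\Theta'$ for which $\|G\circ\Theta'\|_r$ is less than a small fixed constant. Add the maps $\Theta\circ\Theta'$ to the family, each with $e^{-\eta m}$ times the weight of $\Theta$.

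At a point of level $m$ we have $1/e<G\le1$. So $G\circ\Theta'\ge\frac14$ for any $\Theta'$ that covers such a point, and $\frac12\log G\circ\Theta'$ is $1$-Lipschitz. This is (1) for the current $l$, and later reparametrizations preserve it. At each step the total weight is multiplied by at most $1+\sum_{m\ge m_0}Ce^{-\eta m/2}$, which is less than $e^\eta$ for large $m_0$.
\end{proof}

\begin{proof}[Proof of (F1)]
Let $\Om_N$ be the set where $\sep_r(\om,N,\eps/2)\le e^{(H+2\eta)N}$. Almost every $\om$ lies in $\Om_N$ for all large $N$. Put $\tau=(c\,\eps L^{-N})^d$ with $c$ a small constant. By Lemma \ref{l.thin} and the choice of $r$, for every chart $g$ and every $\om\in\Om_N$,
\begin{equation}\label{e.thin}
g(Y_\tau(g))\ \text{ is covered by }\ Ce^{(H+3\eta)N}\ \text{ balls }B_\om(\cdot,N,\eps).
\end{equation}
The whole of $M$ is covered by $CL^{dN}$ such balls, for every $\om$. Put $A=d\log L+3$. Fix $N$ so large that $\BP(\Om\setminus\Om_N)\le\eta/A$, that $\log2\le\eta N$, and that all products of constants $C$ in the weights of children below are at most $e^{\eta N}$.

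Fix $\om$ and $n>N$; smaller $n$ only affect the constant in (F1). Consider times $0=l_0<l_1<\dots<l_k\le n$, with $l_1\le N$, with $l_{j+1}=l_j+N$ for $j\ge1$, and with $n-l_k<N$. By averaging over $l_1$, we can arrange that the number of indices $1\le j<k$ with $T^{l_j}\om\notin\Om_N$ is at most $\frac1NS_n1_{\Om\setminus\Om_N}(\om)$.

\smallskip
\emph{The tree.} The roots are finitely many charts covering $M$, each of weight $1$. A node of generation $j$ is a chart $\sigma$ such that $g=f^{l_j}_\om\circ\sigma$ is a chart. It has children of two kinds.
\begin{itemize}
\item For the \emph{general} children, cover all of $M$ by Bowen balls over $T^{l_j}\om$ of length $l_{j+1}-l_j$ and radius $\eps$.
\item For the \emph{thin} children, defined when $j\ge1$ and $T^{l_j}\om\in\Om_N$, use only the balls in \eqref{e.thin}.
\end{itemize}
For each ball, apply Lemma \ref{l.yomdin} to $g$ and then Lemma \ref{l.levels} to each resulting piece. The children are the maps $\sigma\circ\Theta$ so obtained, and weights multiply along the tree. Relative to their parent, the general children have total weight at most $e^{AN}$. The thin children have total weight at most $e^{(H+6\eta)N}$.

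Let $x$ satisfy $S_nJ(\om,x)\ge-n$, and follow it down the tree. If $x=\sigma(v)$ at generation $j$, pass to a thin child when these are defined and $v\in Y_\tau(g)$. Otherwise pass to a general child. In either case choose the child given for $v$ by the two lemmas.

\smallskip
\emph{If $j\ge1$ and $v\notin Y_\tau(g)$, then $l_j$ is a hyperbolic time.} We have $\|Dg(v)^{-1}\|\le1/\tau$ and $\|g\|_2\le1$, and $v$ is farther than $\tau$ from $\partial\cube$. By the inverse function theorem, $g$ has a $C/\tau$-Lipschitz inverse on the ball of radius $\delta=c\tau^2$ about $g(v)$, for a small constant $c$. Then $\sigma\circ g^{-1}$ is an inverse branch of $f^{l_j}_\om$ through $x$.

Let $l_i\le l<l_{i+1}\le l_j$. On the ancestor of generation $i+1$, both the $l$-th iterate and $J\circ F^l$ are $1$-Lipschitz. Each later generation contracts by $\frac12$. So along the branch both have Lipschitz constant at most $2^{-(j-i-1)}C/\tau$. This is at most $K\la^{l_j-l}$ with $\la=2^{-1/N}$ and $K=2C/\tau$.

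\smallskip
\emph{Counting.} Put $\theta=\eta/(AN)$, and suppose that $x$ has fewer than $\theta n$ hyperbolic times. Its path then has at most $1+\theta n+\frac1NS_n1_{\Om\setminus\Om_N}(\om)$ general steps. There are at most $2^k$ ways to place them. So the nodes of generation $k$ reached by such points have total weight at most
$$C(N)\exp\big((H+8\eta)n+A\,S_n1_{\Om\setminus\Om_N}(\om)\big).$$
Each of them has weight at least $\exp(-\eta(2d\log L+2)n)$, because $S_nm\le(2d\log L+2)n$. Each is a cell of length $l_k$, and splits into $C(N)$ cells of length $n$. This proves the covering estimate with
$$b=H+(10+2d\log L)\eta+A\,1_{\Om\setminus\Om_N}.$$
Since $\eta$ is arbitrary, (F1) follows.
\end{proof}

\begin{rem}\label{r.uniform}
Suppose that $d=2$ and $\Lip f^n_\om\le C_0e^{\bar Hn}$ for all $\om$ and $n$. The proof then works with $\bar H$ in place of $H$, and with $\Om_N=\Om$ for large $N$. The order $r$ depends only on $\eta$ and $L$. The constants $\eps$, $N$ and $\delta$ depend only on $\eta$, $C_0$, $\bar H$ and a bound for $\|f_\om\|_{C^{r+1}}$. In particular they do not depend on $(\Om,\BP,T)$.
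\end{rem}

\begin{proof}[Proof of (F2)]
Build the same tree without Lemma \ref{l.levels}, so that all weights are $1$ and no condition on $J$ is needed. It covers, by $Ce^{S_nb}$ cells, the points for which $\|Df^l_\om(x)^{-1}\|\le K\la^l$ holds for fewer than $\theta n$ times $l\le n$. If $\mu$ is ergodic and not expanding, almost every point has only finitely many such times. Lemma \ref{l.cells} gives $h(\mu)\le\int b\,d\BP$, and hence $h(\mu)\le H$.

Now fix $l$. Cover $M$ by finitely many charts $\sigma$ such that $g=f^l_\om\circ\sigma$ is a chart. The critical values of $f^l_\om$ lie in the union of the sets $g(Y_\tau(g))$, for every $\tau$. By \eqref{e.thin} and Lemma \ref{l.yomdin}, for almost every $\om$ and all large $N$ they are covered by $C(l)e^{(H+4\eta)N}$ cells of length $N$ over $T^l\om$. If they have positive measure, Lemma \ref{l.cells} gives $h(\mu)\le H+4\eta$ for every $\eta$.
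\end{proof}

\begin{proof}[Proof of (F3)]
By Lemma \ref{l.yomdin}, a Bowen ball of length $n$ and radius $\eps$ is covered by $Ce^{\eta n}$ cells. Let $\xi$ be a finite partition of $M$ of diameter less than $\eps$. The Shannon--McMillan--Breiman theorem and Lemma \ref{l.cells} give $h(\nu)\le h(\nu,\xi)+\eta$ for ergodic $\nu$. By ergodic decomposition this holds for all $\nu\in\SM$.

Given $\mu$, choose $\xi$ with $\mu(\Om\times\partial\xi)=0$. Then $h(\cdot,\xi)$ is upper semicontinuous at $\mu$, being an infimum of normalized conditional entropies that are upper semicontinuous there \cite{KL}. Hence $\limsup_{\nu\to\mu}h(\nu)\le h(\mu)+\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{thebibliography}{AMO}

\bibitem[AAY]{AAY} M. Allahbakhshi, J. Antonioli, J. Yoo, \emph{Relative equilibrium states and class degree}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem[A]{A} J. F. Alves, \emph{SRB measures for non-hyperbolic systems with multidimensional expansion}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

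\bibitem[ABV]{ABV} J. F. Alves, C. Bonatti, M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, Invent. Math. 140 (2000).

\bibitem[AV]{AV} J. F. Alves, M. Viana, \emph{Statistical stability for robust classes of maps with non-uniform expansion}, Ergodic Theory Dynam. Systems 22 (2002).

\bibitem[ALP]{ALP} E. Araujo, Y. Lima, M. Poletti, \emph{Symbolic dynamics for nonuniformly hyperbolic maps with singularities in high dimension}, arXiv:2010.11808.

\bibitem[AMO]{AMO} A. Arbieto, C. Matheus, K. Oliveira, \emph{Equilibrium states for random non-uniformly expanding maps}, Nonlinearity 17 (2004).

\bibitem[AMS]{AMS} A. Arbieto, C. Matheus, S. Senti, \emph{Maximal entropy measures for Viana maps}, arXiv:math/0312173.

\bibitem[BB]{BB} J. Bahnm\"uller, T. Bogensch\"utz, \emph{A Margulis--Ruelle inequality for random dynamical systems}, Arch. Math. 64 (1995).

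\bibitem[BOS]{BOS} R. Bilbao, M. Oliveira, E. Santana, \emph{Equilibrium states for random zooming systems}, arXiv:2401.09437.

\bibitem[BR]{BR} R. Bilbao, V. Ramos, \emph{Uniqueness and stability of equilibrium states for random non-uniformly expanding maps}, arXiv:2007.11076.

\bibitem[Bur1]{Bur1} D. Burguet, \emph{A proof of Yomdin--Gromov's algebraic lemma}, Israel J. Math. 168 (2008).

\bibitem[Bur2]{Bur2} D. Burguet, \emph{Maximal measure and entropic continuity of Lyapunov exponents for $C^r$ surface diffeomorphisms with large entropy}, Ann. Henri Poincar\'e 25 (2024).

\bibitem[Bu1]{Bu1} J. Buzzi, \emph{Intrinsic ergodicity of smooth interval maps}, Israel J. Math. 100 (1997).

\bibitem[Bu2]{Bu2} J. Buzzi, \emph{Subshifts of quasi-finite type}, Invent. Math. 159 (2005).

\bibitem[Bu3]{Bu3} J. Buzzi, \emph{Dimensional entropies and semi-uniform hyperbolicity}, in New Trends in Mathematical Physics, Springer, 2009.

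\bibitem[BCS]{BCS} J. Buzzi, S. Crovisier, O. Sarig, \emph{Continuity properties of Lyapunov exponents for surface diffeomorphisms}, Invent. Math. 230 (2022).

\bibitem[C]{C} H. Crauel, \emph{Random Probability Measures on Polish Spaces}, Taylor \& Francis, 2002.

\bibitem[DL]{DL} A. Delplanque, H. Li, \emph{Strong positive recurrence for strongly entropy expanding maps}, arXiv:2610.29814.

\bibitem[DT]{DT} N. Dobbs, M. Todd, \emph{Free energy and equilibrium states for families of interval maps}, Mem. Amer. Math. Soc. 286 (2023).

\bibitem[Ge]{Ge} K. Gelfert, \emph{Repellers for non-uniformly expanding maps with singular or critical points}, Bull. Braz. Math. Soc. 41 (2010).

\bibitem[Gr]{Gr} M. Gromov, \emph{Entropy, homology and semialgebraic geometry}, Ast\'erisque 145--146 (1987).

\bibitem[IT]{IT} G. Iommi, M. Todd, \emph{Natural equilibrium states for multimodal maps}, Comm. Math. Phys. 300 (2010).

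\bibitem[K]{K} Y. Kifer, \emph{Equilibrium states for random expanding transformations}, Random Comput. Dynam. 1 (1992).

\bibitem[KL]{KL} Y. Kifer, P.-D. Liu, \emph{Random dynamics}, in Handbook of Dynamical Systems 1B, Elsevier, 2006.

\bibitem[Le]{Le} F. Ledrappier, \emph{Mesures d'\'equilibre d'entropie compl\`etement positive}, Ast\'erisque 50 (1977).

\bibitem[Li]{Li} K. Li, \emph{Unique equilibrium states for Viana maps with small potentials}, arXiv:2508.00136; \emph{Thermodynamic formalism for partially hyperbolic endomorphisms with critical set}, arXiv:2610.34068.

\bibitem[Liu]{Liu} P.-D. Liu, \emph{Pesin's entropy formula for endomorphisms}, Nagoya Math. J. 150 (1998).

\bibitem[PQS]{PQS} K. Petersen, A. Quas, S. Shin, \emph{Measures of maximal relative entropy}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem[PV]{PV} V. Pinheiro, P. Varandas, \emph{Thermodynamic formalism for expanding measures}, arXiv:2202.05019.

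\bibitem[PR]{PR} F. Przytycki, J. Rivera-Letelier, \emph{Nice inducing schemes and the thermodynamics of rational maps}, Comm. Math. Phys. 301 (2011).

\bibitem[Si]{Si} D. Simmons, \emph{Random iteration of rational functions}, arXiv:1303.2705.

\bibitem[SSV]{SSV} M. Stadlbauer, S. Suzuki, P. Varandas, \emph{Thermodynamic formalism for random non-uniformly expanding maps}, Comm. Math. Phys. 385 (2021).

\bibitem[V]{V} M. Viana, \emph{Multidimensional nonhyperbolic attractors}, Publ. Math. IH\'ES 85 (1997).

\bibitem[Y]{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987).

\bibitem[Z]{Z} Y. Zhu, \emph{On local entropy of random transformations}, Stoch. Dyn. 8 (2008).

\end{thebibliography}

\end{document}
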